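# Near-optimal permutations for clustering matrices into nested, banded, triangular and block patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The organization of a network often becomes visible only after the rows and columns of its matrix have been reordered. Morone cast this task as a least-squares fit to a prescribed pattern, called a filter, and derived saddle point equations for it. These equations carry no guarantee of optimality, and the known general approximation schemes allow an additive error εN², which can far exceed the optimum. Here we prove that the problem can be solved to any *relative* accuracy for all four of Morone's filters. For every real N×N matrix, a deterministic algorithm returns a permutation whose cost is at most 1+ε times the global minimum, in time f(ε)N^{O(1)}. The result extends to all rigid filters bounded by one sufficiently regular monotone curve. Unless P = NP, rigidity cannot be dropped and f cannot be a polynomial in 1/ε.

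## I. Introduction

Suppose we wish to know whether a network with adjacency matrix $B$, such as the gap-junction network of *C. elegans*, is nested. We draw an ideal nested pattern $A\in\{0,1\}^{N\times N}$, the filter, and assign each node $i$ a position $\pi(i)$ so that $B$ resembles $A$ as closely as possible. If $P$ is the matrix of the permutation $\pi$, the cost is

$$E(\pi)=\|PA-BP\|^2=\sum_{i,j}\big(B_{ij}-A_{\pi(i)\pi(j)}\big)^2,\qquad E_*=\min_\pi E(\pi).\tag{1}$$

This is Morone's optimal permutation problem (OPP) [1], a case of quadratic assignment [2].

The main result of Ref. [1] is the system $X_{ij}=U_i\exp[\frac\beta2(BXA^{\rm t}+B^{\rm t}XA)_{ij}]V_j$ for a doubly stochastic matrix $X$. It has the form used in graduated assignment [3], and further heuristics for such patterns have appeared since [4, 5]. A solution of the system is only a stationary point. For the block filter, for example, the uniform starting matrix of Ref. [1] is a solution for every $B$ and $\beta$, because the exponent then depends on $i$ alone.

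The general rigorous guarantees are additive. For bounded entries, Arora, Frieze and Kaplan reach $E_*+\varepsilon N^2$ in time $N^{O(\varepsilon^{-2}\log N)}$ [6]. Dahan, Grohe, Neuen and Novotný reduce the time to $N^{O(d/\varepsilon^2)}$ for graphs of VC dimension $d$ [7]. Weak regularity gives the same error in polynomial time when the filter is close to a matrix with few blocks [8]. These bounds say least when $B$ really has the pattern. If $B$ is a permuted copy of $A$ with $N^{3/2}$ flipped entries, they allow a cost $\varepsilon\sqrt N$ times the optimum.

For arbitrary filters, every constant approximation ratio is NP-hard [9]. Exact methods such as that of Ref. [10] require $B$ itself to be perfectly structured. The closest results with ratio $1+\varepsilon$ concern correlation clustering into a fixed number of groups of free sizes [11, 12] and ranking in tournaments [12, 13]. In the OPP the whole shape is prescribed, so relocating one node shifts the others against a fixed boundary. To our knowledge, no scheme with ratio $1+\varepsilon$ was known for the filters of Ref. [1].

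## II. Solving the OPP to any relative accuracy

Our main result is the following.

**Theorem 1.** *Let $A$ be the nestedness filter with exponent $0<p\le1$, the band filter with exponent $0<p<1$, or the square or triangle filter with $Q$ blocks. More generally, let $A$ satisfy conditions (F1)–(F3) below. For every real $N\times N$ matrix $B$ and every $0<\varepsilon\le1$, a deterministic algorithm returns a permutation $\pi$ with*

$$\boxed{\,E(\pi)\le(1+\varepsilon)E_*\,}\tag{2}$$

*in time $f(\varepsilon)N^{O(1)}$. The exponent is an absolute constant. The function $f$ depends on $p$ or $Q$ (in general, on $K$ and $L$ below), but not on $N$ or $B$.*

To state the conditions we place the positions $1,\dots,N$ on a *host* $\Gamma$, and fix a constant $K\ge1$. The host is either a star of at most $K$ segments joined at a hub, or a circle, viewed as one segment whose ends meet at a hub. We call the segments *arcs* and write $\rho$ for distance in $\Gamma$. Positions are interior points of arcs at mutual distance at least 1, and the total length is $|\Gamma|\le KN$. A position is *$S$-isolated* if all others are at distance at least $S$.

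A *curve* $g$ is a homeomorphism of each arc onto itself. A 0/1 matrix $A$ is *bounded by* $g$ if, whenever $A_{ab}\ne A_{ab'}$ or $A_{ba}\ne A_{b'a}$, every path from $b$ to $b'$ contains $g(a)$ or $g^{-1}(a)$. For a permutation $\sigma$ of the positions, let $m(\sigma)$ count the pairs $(a,b)$ with $A_{\sigma a,\sigma b}\ne A_{ab}$.

- **(F1) One boundary.** $A$ is bounded by a curve, and $\sum_c(|A_{ac}-A_{bc}|+|A_{ca}-A_{cb}|)\le K\rho(a,b)$ for all $a,b$.
- **(F2) Controlled slope.** For every $S\ge1$ there is a 0/1 matrix $A'$, bounded by an $L(S)$-bi-Lipschitz curve, with $A'_{ab}=A_{ab}$ unless $a$ or $b$ is $S$-isolated.
- **(F3) Rigidity.** For every $\sigma$ there is an automorphism $\alpha$ of $A$ with $\sum_a\rho(\sigma a,\alpha a)\le K\,m(\sigma)$.

The host, curves and constants are given with the filter. An arithmetic operation, a comparison or an evaluation of a curve counts as one step.

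The algorithm repeats an improvement step whose error is proportional to the distance still to be travelled.

**Proposition 2.** *Let $A$ satisfy (F1) and (F2), and let $F(\pi)=\sum_{ij}C_{ij}A_{\pi(i)\pi(j)}$ with $|C_{ij}|\le1$. Given a permutation $\pi_0$ and $0<\gamma\le1$, one can find in time $f(\gamma)N^{O(1)}$ a permutation $\pi$ such that*

$$F(\pi)\le F(\sigma)+2\gamma\sum_i\rho\big(\pi_0(i),\sigma(i)\big)\quad\text{for every permutation }\sigma.\tag{3}$$

The proof is in Supplementary Information (SI) Secs. I and II. The linear response to moving one node is the field that appears in the saddle point equations. We show that the quadratic corrections matter only between moves of comparable length that face each other across the boundary. Folding the host confines these interactions to a tree of small subproblems, which are coupled only through the net flow of nodes.

The use of additive approximation inside a multiscale decomposition follows Kenyon-Mathieu and Schudy [13]. We also use the shifting techniques of Baker [14] and Arora [15].

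*Proof of Theorem 1.* The four filters satisfy (F1)–(F3) by SI Sec. III. Since $A$ is binary,

$$E(\pi)=\|B\|^2+\sum_{ij}(1-2B_{ij})A_{\pi(i)\pi(j)}.$$

Put $T=48/\varepsilon$, and define $C$ by letting $TC_{ij}$ be $1-2B_{ij}$ clipped to $[-T,T]$. An entry with $v=|1-2B_{ij}|>T$ contributes at least $v^2/9$ to $E_*$, while clipping changes $1-2B_{ij}$ by $v-T\le v^2/(4T)$. Hence

$$\big|E(\pi)-\|B\|^2-TF(\pi)\big|\le3E_*/T\quad\text{for all }\pi.\tag{4}$$

Let $\pi_*$ be optimal. Since $x^2+(x-1)^2\ge1/2$ for all real $x$,

$$m(\pi_0\pi_*^{-1})\le2\big(E(\pi_0)+E_*\big).\tag{5}$$

By (F3), some optimal permutation $\alpha\pi_*$ therefore lies at total distance at most $4KE(\pi_0)$ from $\pi_0$. With $\gamma=\varepsilon/(64KT)$, Eqs. (3) and (4) give

$$E(\pi)\le(1+\varepsilon/8)E_*+(\varepsilon/8)E(\pi_0).$$

Every starting permutation costs at most $2E_*+2N^2$. After $O(\log N)$ repetitions we thus have $E(\pi)\le E_*+\varepsilon\max(E_*,1/8)$. This proves (2) when $E_*\ge1/8$. Otherwise $E(\pi)+E_*<1/2$, so Eq. (5), applied to $\pi$, gives $m(\pi\pi_*^{-1})=0$ and $E(\pi)=E_*$. ∎

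## III. Clustering with a guarantee, and its limits

Theorem 1 assumes nothing about $B$, which may be signed, asymmetric or have arbitrarily large entries. For binary $B$ it approximates, within a factor $1+\varepsilon$, the number of entries that must be edited to obtain the pattern. It also covers every filter $A_{ab}=\mathbf 1[b\le g(a)]$ with $g$ a bi-Lipschitz homeomorphism of $[0,N+1]$ (SI Sec. III A). The special case $g=\mathrm{id}$, with $B$ a tournament with unit diagonal, recovers the approximation scheme for feedback arc set in tournaments [13].

Two features of the theorem are necessary unless P = NP. First, $f$ cannot be polynomial in $1/\varepsilon$. For the square filter with $Q=2$ and a graph $B$, the OPP is minimum bisection, which is NP-hard [16], and $E$ is an integer at most $N^2$.

Second, (F3) cannot be omitted. The filter $A_{ab}=\mathbf 1[|a-b|\le1]$ satisfies (F1) and (F2). For a graph $B$ of bounded degree, $E_*=O(N)$, and $E(\pi)$ is a constant plus four times the number of non-adjacent consecutive nodes. Ratio $1+\varepsilon$ would therefore give an approximation scheme for the travelling salesman problem with distances 1 and 2 on such graphs. That problem is MAX SNP-hard [17], so it has no such scheme [18].

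In summary, the global optimum of the OPP can be approached in polynomial time for each pattern proposed in Ref. [1], whatever the input. The result is theoretical: $f$ is very large, and we report no computations. When $E_*$ is itself of order $N^2$, as for a sparse network and a dense filter, relative and additive errors are equivalent. The gain lies in the range $E_*\ll N^2$, where the pattern describes the data.

## References

1. F. Morone, Clustering matrices through optimal permutations, arXiv:2110.12776 (2021).
2. T. C. Koopmans and M. Beckmann, Econometrica **25**, 53 (1957).
3. S. Gold and A. Rangarajan, IEEE Trans. Pattern Anal. Mach. Intell. **18**, 377 (1996).
4. M. S. Mariani et al., Ranking species in complex ecosystems through nestedness maximization, arXiv:2308.00986 (2023).
5. A. Ermakov, Pattern-based matrix analysis under permutations, arXiv:2611.17674 (2026).
6. S. Arora, A. Frieze and H. Kaplan, Math. Program. **92**, 1 (2002).
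7. A. Dahan, M. Grohe, D. Neuen and T. Novotný, Robust graph isomorphism, quadratic assignment and VC dimension, arXiv:2604.12584 (2026).
8. A. Frieze and R. Kannan, Combinatorica **19**, 175 (1999).
9. V. Arvind, J. Köbler, S. Kuhnert and Y. Vasudev, Approximate graph isomorphism, ECCC TR12-078 (2012).
10. M. Laurent and M. Seminaroti, arXiv:1407.2801 (2014).
11. I. Giotis and V. Guruswami, Theory Comput. **2**, 249 (2006).
12. M. Karpinski and W. Schudy, arXiv:0811.3244 (2008) and arXiv:0911.2214 (2009).
13. C. Kenyon-Mathieu and W. Schudy, How to rank with few errors, Proc. STOC (2007).
14. B. S. Baker, J. ACM **41**, 153 (1994).
15. S. Arora, J. ACM **45**, 753 (1998).
16. M. R. Garey, D. S. Johnson and L. Stockmeyer, Theor. Comput. Sci. **1**, 237 (1976).
17. C. H. Papadimitriou and M. Yannakakis, Math. Oper. Res. **18**, 1 (1993).
18. S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, J. ACM **45**, 501 (1998).
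19. N. Alon and A. Naor, SIAM J. Comput. **35**, 787 (2006).
20. D. Coppersmith, L. Fleischer and A. Rudra, Ordering by weighted number of wins gives a good ranking for weighted tournaments, Proc. SODA (2006).

---

# Supplementary Information

## I. Moves and their interactions

Relabel the nodes so that $\pi_0$ is the identity. A *move* $R$ is a simple path in $\Gamma$ from one position, its source, to another, its target. Its length is $|R|\ge1$.

A *batch* $\mathcal M$ is a set of moves with distinct sources, and $\operatorname{len}\mathcal M$ is their total length. A batch defines a map $\tau$, not necessarily injective, that sends sources to targets and fixes the other positions. We regard a permutation $\pi$ as a batch of shortest paths, of total length $D(\pi)=\sum_i\rho(i,\pi i)$.

For moves $R:a\to a'$ and $R':b\to b'$, possibly equal, put

$$\kappa(R,R')=A_{a'b'}-A_{a'b}-A_{ab'}+A_{ab}\in[-2,2].$$

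The moves *interact* if $\kappa(R,R')$ or $\kappa(R',R)$ is nonzero.

**Lemma 3.** *For a matrix bounded by a curve, a batch $\mathcal M$ and $0<\eta\le1$, the following hold with constants depending only on $K$.*

*(a) There are $O(\eta\operatorname{len}\mathcal M)$ interacting pairs with $|R'|\le\eta|R|$.*

*(b) For $\mathcal M_0\subseteq\mathcal M$, there are $O(\eta\operatorname{len}\mathcal M+\eta^{-1}\operatorname{len}\mathcal M_0)$ interacting pairs with a member in $\mathcal M_0$.*

*(c) If $\mathcal M$ defines a permutation, there are $O(S^{-1/2}\operatorname{len}\mathcal M)$ interacting pairs in which some endpoint is $S$-isolated.*

*Proof.* A move that interacts with $R:a\to a'$ contains one of the four points $g^{\pm1}(a),g^{\pm1}(a')$. A ball of radius $\lambda\ge1$ contains $O(\lambda)$ positions. Hence $R$ interacts with $O(\lambda)$ moves of length at most $\lambda$, and with none if $\lambda<1$.

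Taking $\lambda=\eta|R|$ gives (a). For (b), take $\lambda=|R|/\eta$ for each $R\in\mathcal M_0$, and count the remaining pairs by (a).

For (c), let $R'$ be the member with an isolated endpoint, so that $|R'|\ge S$. The pairs with $|R'|\ge\sqrt S|R|$ are counted by (a). A ball of radius $\lambda\ge S$ contains $O(\lambda/S)$ isolated positions, and each is an endpoint of at most two moves. So each $R$ has $O(|R|/\sqrt S)$ remaining partners $R'$. ∎

### A. The surrogate cost

The linear response to a move $R:a\to a'$ is

$$h(R)=(CA^{\rm t}+C^{\rm t}A)_{aa'}-(CA^{\rm t}+C^{\rm t}A)_{aa},$$

and $|h(R)|\le K|R|$ by (F1). Let $\kappa'$ be defined like $\kappa$, using the matrix $A'$ of (F2). Writing $a,b$ for the sources of $R,R'$, put

$$G(\mathcal M)=\sum_{R\in\mathcal M}h(R)+\sum_{R,R'\in\mathcal M}C_{ab}\,\kappa'(R,R').$$

This depends only on the map $\tau$. With $\kappa$ in place of $\kappa'$ it would equal $F(\tau)-F(\mathrm{id})$ exactly. A pair with $\kappa\ne\kappa'$ has an isolated endpoint and interacts for $A$ or for $A'$. By Lemma 3(c), we can fix $S=S(K,\gamma)$ so that

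$$|F(\pi)-F(\mathrm{id})-G(\pi)|\le\tfrac\gamma2D(\pi)\quad\text{for all permutations }\pi.\tag{S1}$$

Until the end of Sec. II, $g$ is the $L$-bi-Lipschitz curve bounding $A'$, and interaction refers to $A'$. Constants in $O(\cdot)$ may depend on $K$ and $L$.

**Lemma 4.** *There is $K_0=O(1)$ such that $|G(\tau)-G(\pi)|\le K_0\sum_i\rho(\tau i,\pi i)$ for every map $\tau$ and every permutation $\pi$.*

*Proof.* If rows or columns $a,b$ of $A'$ differ at index $c$, then $c$ lies in the image under $g$ or $g^{-1}$ of a shortest path from $a$ to $b$. These images are at most four intervals of total length $O(\rho(a,b))$, so there are $O(\rho(a,b))$ such indices. Together with (F1), this bounds all terms of $G$ except $\sum C_{ij}A'_{\tau i,\tau j}$.

Put $e_i=\rho(\tau i,\pi i)$ and fix $i$. Suppose that $e_j\le e_i$ and $A'_{\tau i,\tau j}\ne A'_{\pi i,\pi j}$, so that $e_i\ge1$. If $A'_{\tau i,\pi j}\ne A'_{\pi i,\pi j}$, there are $O(e_i)$ choices of $j$. Otherwise $A'_{\tau i,\tau j}\ne A'_{\tau i,\pi j}$, so $\pi j$ is within $e_i$ of $g(\tau i)$ or $g^{-1}(\tau i)$. Again there are $O(e_i)$ choices. The pairs with $e_i\le e_j$ are symmetric. ∎

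### B. Flows

Orient each arc. The *flow* $\varphi_R$ of a move is $\pm1$ on $R$, according to its direction, and $0$ elsewhere. The flow of a set of moves is the sum of their flows.

A *circulation* is an integer constant $c$, with $c=0$ on a star and $|c|\le N$ on a circle. The flow of a permutation is conserved at every position and at the hub, so it equals a circulation almost everywhere.

Conversely, let a batch have map $\tau$ and flow $\varphi$, and let $c$ be a circulation. The integer flow $c-\varphi$ has net outflow $|\tau^{-1}(a)|-1$ at each position $a$. Decompose it into cycles and paths, and send one surplus node along each path. This gives a permutation $\pi$ with

$$\sum_i\rho(\tau i,\pi i)\le\int_\Gamma|\varphi-c|.\tag{S2}$$

### C. Folding the host

**Lemma 5.** *For every integer $k\ge4$ there are an integer $M=M(K,L,k)$ and $k$ maps $\Phi:\Gamma\to[0,|\Gamma|]$, computable in polynomial time, with the following properties.*

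*(a) Each map is $M$-Lipschitz. The preimage of an interval of length $\Lambda$ consists of at most $M$ subintervals of arcs, of total length at most $M\Lambda$.*

*(b) For every $x$, all but at most two of the maps satisfy $|\Phi(gx)-\Phi(x)|\le M$.*

*Proof.* Replacing $g$ by its linear interpolation at unit spacing moves it by at most $L$, which only affects $M$. All maps below are then explicit and piecewise linear. We work on one arc $[0,\lambda]$ at a time.

If $g$ increases, put $g_1=g$ and $\lambda_1=\lambda$. If $g$ decreases, let $\lambda_1$ be its fixed point and put $g_1=g\circ g$. In both cases $\psi=\max(g_1,g_1^{-1})$ is an increasing $L^2$-bi-Lipschitz homeomorphism of $[0,\lambda_1]$. Every pair $\{x,g_1x\}$ in this interval has the form $\{y,\psi y\}$.

*Layers.* Starting from $y_0=0$, cut $[0,\lambda_1]$ into layers $Y_n=[y_n,y_{n+1}]$. If $\psi(y_n)\ge y_n+1$, put $y_{n+1}=\psi(y_n)$ and call $Y_n$ *long*. Otherwise put $y_{n+1}=\min(y_n+1,\lambda_1)$ and call it *short*. There are at most $\lambda_1+1$ layers, and the first and last are short.

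The $k$ maps are indexed by a residue $r$ modulo $k$. Call $Y_n$ *folded* if $Y_{n-1}$ and $Y_n$ are long and $n\not\equiv r$. Call every other layer a *ramp*. Put $\Phi(0)=0$, and let $\Phi$ increase with slope 1 on ramps. If $Y_n$ is the last ramp before a folded layer $Y_{n+j}$, then $j<k$ and $Y_{n+j}=\psi^j(Y_n)$. On that layer put

$$\Phi(x)=\Phi(y_{n+1})-\operatorname{dist}(\psi^{-j}x,\partial Y_n).$$

*Property (a).* The map $\Phi$ is continuous, and its slopes have absolute value between $L^{-2k}$ and $L^{2k}$. Group each ramp with the folded layers that follow it. A group has at most $2k$ monotone pieces and the same range as its ramp, and these ranges are consecutive intervals.

Given an interval $J$, the groups whose ranges lie in $J$ form one interval of length at most $kL^{2k}|J|$. At most two other groups have ranges meeting $J$. This proves (a) on $[0,\lambda_1]$.

*Property (b).* Let $y\in Y_n$. If $Y_{n-1},Y_n,Y_{n+1}$ are long, then $\Phi(\psi y)=\Phi(y)$ unless $r\equiv n$ or $r\equiv n+1$. If one of these layers is short, the bi-Lipschitz bound gives $\psi y-y=O(1)$, and we use the Lipschitz bound on $\Phi$. This proves (b) for $g_1$.

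*Gluing.* If $g$ increases, replace $\Phi$ by $\min(\Phi,\Phi(\lambda)-\Phi)$. If $g$ decreases, put $\Phi(x)=\Phi(g^{-1}x)$ for $x>\lambda_1$. In the latter case $\Phi(gx)=\Phi(x)$ for $x\le\lambda_1$, while $gx=g_1(g^{-1}x)$ for $x>\lambda_1$. Thus (a) and (b) hold on the whole arc after enlarging $M$. In both cases $\Phi$ vanishes at both ends of the arc, so the maps join continuously at the hub. ∎

## II. Algorithm for the improvement step

Let $k\ge4$ be an integer, to be fixed at the end. Constants in $O(\cdot)$ do not depend on $k$. Put

$$\eta=1/k,\qquad\theta=1/(kM),\qquad\omega=\theta^{-k}.$$

### A. Windows and plans

A *frame* consists of three choices.

1. One map $\Phi$ from Lemma 5.
2. An integer $s\in\{1,\dots,k\}$. It sets the scales $\Lambda_\ell=\theta^{s+1}\omega^\ell$ for $0\le\ell\le\ell_{\max}$, where $\ell_{\max}=O(\log N)$ is least with $\theta\Lambda_{\ell_{\max}}\ge|\Gamma|$.
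3. A multiple $z$ of $\Lambda_0$ in $[0,\Lambda_{\ell_{\max}})$.

The *windows* of level $\ell$ are the intervals $[z+j\Lambda_\ell,z+(j+1)\Lambda_\ell)$, $j\in\mathbb Z$, that meet $\Phi(\Gamma)$. They form a forest under inclusion. The *cells* of a window $J$ are the maximal subintervals of arcs contained in $\Phi^{-1}(J)$; there are at most $M$. For fixed $k$, the numbers of frames and of windows are linear in $N$.

A move $R$ is *admissible* for a window $J$ of level $\ell\ge1$ if:

- (i) $\Lambda_{\ell-1}/\theta\le|R|\le\theta\Lambda_\ell$;
- (ii) $\Phi$ maps $R$, $g(R)$ and $g^{-1}(R)$ into $J$;
- (iii) its target is the first or last position in a cell of level $\ell-1$.

Its *coarse flow* $\bar\varphi_R$ equals $\varphi_R$ on the cells of level $\ell-1$ contained in $R$, and is zero elsewhere. Cells of that level have length at most $M\Lambda_{\ell-1}\le\eta|R|$, so

$$\int|\varphi_R-\bar\varphi_R|\le2\eta|R|.\tag{S3}$$

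A *plan* consists of a circulation $c$ and a batch $\mathcal M_J$ of admissible moves for each window $J$ of positive level. A source may occur at several levels. We write $\mathcal M=\bigcup_J\mathcal M_J$ and define the *imbalance*

$$I=\int_\Gamma\Big|\sum_{R\in\mathcal M}\bar\varphi_R-c\Big|.$$

By (ii), moves in different windows of the same level do not interact. By (i), lengths at different levels differ by a factor at least $\eta^{-2}$. So, when all sources in $\mathcal M$ are distinct, Lemma 3(a) gives

$$\boxed{\,G(\mathcal M)=\sum_JG(\mathcal M_J)+O(\eta\operatorname{len}\mathcal M)\,}\tag{S4}$$

**Lemma 6.** *(a) From any plan one can compute a permutation $\pi$ with*

$$F(\pi)-F(\mathrm{id})\le\sum_JG(\mathcal M_J)+\big(\tfrac\gamma2+O(\eta)\big)\operatorname{len}\mathcal M+(K_0+1)I.$$

*(b) For every permutation $\sigma$, some frame has a plan with*

$$\operatorname{len}\mathcal M\le D(\sigma),\qquad I=O(\eta D(\sigma)),\qquad\sum_JG(\mathcal M_J)\le G(\sigma)+O(\eta D(\sigma)).$$

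*Proof.* (a) Keep only the longest move from each source. The discarded moves have total length at most $2\eta^2\operatorname{len}\mathcal M$. By Lemma 3(b) in each window and the bound $|h(R)|\le K|R|$, the sum $\sum_JG(\mathcal M_J)$ changes by $O(\eta\operatorname{len}\mathcal M)$.

Let $\tau$ be the remaining map. Equations (S2) and (S3) give a permutation $\pi$ at total distance $I+O(\eta\operatorname{len}\mathcal M)$ or less from $\tau$. In particular $D(\pi)\le(1+O(\eta))\operatorname{len}\mathcal M+I$. Now apply (S1), Lemma 4 and (S4).

(b) Make the three choices of the frame uniformly at random, and fix a move $R$ of $\sigma$. Let $\ell\ge1$ be least with $|R|\le\theta\Lambda_\ell$. Call $R$ *good* if $|R|\ge2\Lambda_{\ell-1}/\theta$ and (ii) holds for some window of level $\ell$.

The first requirement fails only if a scale lies in $(\theta|R|/2,|R|/\theta)$. This interval contains at most three powers of $\theta$, so the probability is at most $3/k$.

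With probability at least $1-8/k$, both endpoints $x$ of $R$ satisfy $|\Phi(g^{\pm1}x)-\Phi(x)|\le M$. The hub cuts $R$ into at most two pieces, each containing an endpoint. In that event $\Phi$ therefore maps $R\cup g(R)\cup g^{-1}(R)$ into an interval of length $O(M|R|)=O(\eta\Lambda_\ell)$. The shift $z$ splits this interval between windows with probability $O(\eta)$. Thus $R$ is good with probability $1-O(\eta)$.

Delete the moves that are not good. Stop each good move at the first position it meets in the level-$(\ell-1)$ cell of its target. This removes at most $\eta|R|/2$ of its length and makes it admissible.

In some frame, the total length removed is $O(\eta D(\sigma))$. Take $c$ to be the flow of $\sigma$. The claims then follow from (S3), Lemma 4 and (S4). ∎

### B. A short list of batches for each window

We use the weak regularity lemma [8] in its deterministic form [19]. Let $W$ be an $n\times n$ matrix with entries in $[-2,2]$, and let $\zeta>0$. In time $f(\zeta)n^{O(1)}$ one can write

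$$W=\sum_{j\le r}d_j\mathbf 1_{S_j}\mathbf 1_{T_j}^{\rm t}+W',$$

where $r$ is bounded in terms of $\zeta$, and every submatrix sum of $W'$ has absolute value at most $\zeta n^2$.

**Lemma 7.** *For each window of positive level one can compute, in time $f(k)N^{O(1)}$, a list of batches of admissible moves with the following property. For every batch $\mathcal M$ of moves admissible for the window, some listed $\mathcal M'$ satisfies*

$$G(\mathcal M')+\gamma\operatorname{len}\mathcal M'\le G(\mathcal M)+(\gamma+\eta)\operatorname{len}\mathcal M,$$

$$\int|\bar\varphi_{\mathcal M'}-\bar\varphi_{\mathcal M}|\le\eta\operatorname{len}\mathcal M,\qquad\operatorname{len}\mathcal M'\le2\operatorname{len}\mathcal M.$$

*Proof.* The empty batch is always listed. Suppose the window has level $\ell$ and $n\ge1$ admissible moves. Their lengths lie between $\lambda=\Lambda_{\ell-1}/\theta$ and $\omega\lambda$. There are at most $2M\Lambda_\ell$ sources, $2M\omega$ targets and two paths for each pair. Hence $n\le M_1\lambda$, with $M_1=8M^2\omega^2$.

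Apply weak regularity to $W_{RR'}=C_{ab}\kappa'(R,R')$, with $\zeta=(\eta/6M_1)^2$. Put two moves in the same *class* if they have the same coarse flow and belong to the same sets $S_j,T_j$. There are at most $M_2=4^r3^{M\omega}$ classes.

Consider two batches of $\mu$ moves each, with equal counts in every class. Their coarse flows agree, and by (S3) their lengths are within a factor 2. Their quadratic terms in $G$ differ by at most

$$\min(2\zeta n^2,4\mu^2)\le3\sqrt\zeta\,n\mu\le\tfrac\eta2\,\mu\lambda.\tag{S5}$$

Since each batch has length at least $\mu\lambda$, this error is small relative to the length, however few moves there are.

For given class counts, a batch minimizing $\sum_R(h(R)+\gamma|R|)$ is found by a minimum-cost flow from sources to classes. List one such batch for every feasible count vector $tv$, with $1\le t\le N$ and $v$ a vector with entries in $\{0,\dots,M_3\}$.

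Given $\mathcal M$ with $\mu\ge1$ moves, put $t=\lceil\mu/M_3\rceil$. Deleting at most $M_2(t-1)\le M_2\mu/M_3$ moves makes its count vector one of these. Each deletion changes $G$, the length and the integrated coarse flow by $O((\omega+M_1)\lambda)$. For $M_3$ large enough, independently of $N$, these changes total at most $\frac\eta2\operatorname{len}\mathcal M$. Equation (S5) completes the proof. ∎

### C. Combining the windows

We evaluate the imbalance with limited precision. Start with the constant function $-c$. For $\ell=\ell_{\max},\dots,1$, add the coarse flows of level $\ell$, and round toward zero to $\lceil\log_2(2k\ell_{\max})\rceil$ significant binary digits. Let $\tilde I$ be the integral of the absolute value of the result.

Each rounding has relative error at most $\eta/\ell_{\max}$, and the running value is bounded pointwise by $|c|+\sum_R|\bar\varphi_R|$. Since $|c||\Gamma|\le I+\operatorname{len}\mathcal M$, we obtain

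$$|\tilde I-I|\le\eta\,(I+2\operatorname{len}\mathcal M).\tag{S6}$$

The *score* of a plan is

$$\Psi=\sum_J\big[G(\mathcal M_J)+\gamma\operatorname{len}\mathcal M_J\big]+2(K_0+1)\tilde I.$$

Over plans made of listed batches, it is minimized exactly by dynamic programming. Just before level $\ell$ is processed, the running value is constant on each cell of that level. Let $y$ be the vector of these values on the cells of $J$. The least score contributed by $J$ and its descendants satisfies

$$V(J,y)=\min_{\mathcal M_J\text{ listed}}\Big[G(\mathcal M_J)+\gamma\operatorname{len}\mathcal M_J+\sum_{J'\text{ child of }J}V\big(J',\operatorname{round}(y+\bar\varphi_{\mathcal M_J})\big)\Big].$$

At level zero, $V(J,y)=2(K_0+1)\int_{\Phi^{-1}(J)}|y|$.

Each entry of $y$ is a rounded integer of size $O(N\log N)$, so it has $O(k\log^2N)$ possible values. A window therefore has at most $O(k\log^2N)^M\le f(k)N$ states.

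The improvement step is the following routine.

1. For every frame, build the lists of Lemma 7.
2. For every frame and circulation, minimize $\Psi$ by the recursion above.
3. Convert the plan of least score into a permutation $\pi$ by Lemma 6(a).

*Proof of Proposition 2.* Equation (S6) gives $I\le2\tilde I+4\eta\operatorname{len}\mathcal M$. Hence Lemma 6(a) yields $F(\pi)-F(\mathrm{id})\le\min\Psi$ once $\eta$ is small enough in terms of $\gamma$, $K$ and $L$.

For any $\sigma$, take the plan of Lemma 6(b) and replace its batches by listed ones. Lemma 7, (S6) and (S1) give

$$\min\Psi\le G(\sigma)+(\gamma+O(\eta))D(\sigma)\le F(\sigma)-F(\mathrm{id})+\big(\tfrac32\gamma+O(\eta)\big)D(\sigma).$$

Choosing $k=k(\gamma,K,L)$ large proves Eq. (3). The routine takes time $f(\gamma)N^{O(1)}$. ∎

## III. The four filters

We now verify (F1)–(F3), with constants depending only on $p$ or $Q$.

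For (F3), fix $\sigma$ and write $m=m(\sigma)$ and $\delta_a=\rho(a,\sigma a)$. We may assume $m\ge1$, since otherwise $\alpha=\sigma$ works. We may then also assume that $N$ is large.

Let $V_a$ be the support of row $a$, and let $d(a)=|V_a|$ be its degree. Let $e_a=|\sigma(V_a)\,\triangle\,V_{\sigma a}|$ count the mismatches in that row. Then

$$\sum_ae_a=m,\qquad|d(\sigma a)-d(a)|\le e_a.\tag{S7}$$

Two positions are *twins* if their rows agree and their columns agree. Any permutation within twin classes is an automorphism. If these classes have diameter $O(1)$, then (F3) follows from

$$\sum_{a:\ \sigma a\text{ is not a twin of }a}\delta_a=O(m).\tag{S8}$$

Indeed, choose $\alpha$ to preserve twin classes and to agree with $\sigma$ wherever $\sigma a$ is a twin of $a$. Elsewhere $\rho(\sigma a,\alpha a)\le\delta_a+O(1)=O(\delta_a)$.

### A. Nestedness filter

Put $x_a=(a-1)/(N-1)$ and $u_a=x_a^p$. The filter of Ref. [1] has $A_{ab}=1$ when $x_b\le1-x_a^p$, that is, when

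$$u_b\le(1-u_a)^p.$$

Place $a$ at coordinate $(N-1)u_a/p$ on a segment, extended by $1/2$ at both ends. Curves are extended isometrically to the added pieces. The gap between $a$ and $a+1$ is at least $x_{a+1}^{p-1}\ge1$.

**(F1).** The filter is bounded by $u\mapsto(1-u)^p$. Rows $a$ and $a+1$ differ in at most $p\,\rho(a,a+1)+1$ entries. Columns $a$ and $a+1$ differ only at indices $c$ with $u_c$ in an interval of length $1/(N-1)$, hence in at most $1/p+1$ entries. The triangle inequality gives (F1).

**(F2).** Obtain $A'$ by replacing $v\mapsto v^p$ with $\chi(v)=\min(v^p,2Sv)$, whose slopes lie in $[p,2S]$. If the entry $(a,b)$ changes, then $2Sv<u_b\le v^p$ for $v=1-u_a$. This implies $x_b>0$ and $x_b^{p-1}>2S$. Both gaps next to $b$ are then at least $(2x_b)^{p-1}>S$, so $b$ is isolated.

**(F3).** We compare degrees, as is done for tournaments in Ref. [20]. Since $d(a)=\lfloor(N-1)(1-u_a)\rfloor+1$, we have $p\,\rho(a,b)\le|d(a)-d(b)|+1$. In particular, twin classes have diameter at most $1/p$.

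The rows are nested, and so are the columns. Non-twins therefore differ in their row sum $d$ or their column sum $d'$, and satisfy

$$\rho(a,b)\le\tfrac2p\big(|d(a)-d(b)|+|d'(a)-d'(b)|\big).$$

Equation (S7) and its analogue for columns give (S8).

The same argument applies to $A_{ab}=\mathbf 1[b\le g(a)]$ for an $L$-bi-Lipschitz homeomorphism $g$ of $[0,N+1]$. Put the positions at the integers, take $A'=A$, and use $|a-b|\le L(|d(a)-d(b)|+1)$.

### B. Band filter

This symmetric filter has $A_{ab}=1$ when $x_a^{1/p}\le x_b\le x_a^p$, that is, when

$$u_b\le u_a^p\quad\text{and}\quad u_a\le u_b^p.$$

Use the segment of Sec. III A, with its ends joined to form a circle. The filter is bounded by $u\mapsto u^p$. The two counts used for (F1) above bound the changes at the two ends of a row, and rows $1$ and $N$ differ in two entries. This gives (F1). Substituting $\chi$ in both inequalities gives (F2) as before. Twins have the same last nonzero entry, so twin classes have diameter at most $1/p$.

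It remains to prove (S8). We have

$$d(a)=(N-1)\big(u_a-u_a^{1/p^2}\big)+O(1),\qquad d(a)\ge1.\tag{S9}$$

Thus $d(a)$ is within constant factors of the distance from $a$ to the hub. Call a set $U$ of positions *pinned* if, for some constant $H$,

$$\sum_{a:\ a\in U\text{ or }\sigma a\in U}(\delta_a-H)_+=O(m).$$

**Step 1. The set $\{a:d(a)\le\xi N\}$ is pinned for a small constant $\xi$.**

Let $d_0=\min(d(a),d(\sigma a))\le\xi N$. The path through the hub gives $\delta_a=O(d_0+e_a)$. This is $O(e_a+1)$ if $d_0\le8$ or $e_a\ge d_0/4$.

Otherwise both degrees are at most $2\xi N$, so each of $u_a,u_{\sigma a}$ is within $O(\xi)$ of 0 or 1. The derivative of $u-u^{1/p^2}$ is nonzero at both ends. If $a$ and $\sigma a$ are near the same end, (S7) and (S9) therefore give $\delta_a=O(e_a+1)$.

Suppose that $u_a$ is near 1 and $u_{\sigma a}$ is near 0, and put $d=d(a)$. Every $b\in V_a$ has $1-u_b\le(1-u_a)/p$. Hence $d(b)\le C_0d$, with $C_0$ depending only on $p$.

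The members of $V_{\sigma a}$ have $x=O(\xi)$, so the gaps between them are $\Omega(\xi^{p-1})$. Those of degree at most $2C_0d$ lie within $O(d)$ of the hub. For small $\xi$, their number is at most $1+O(\xi^{1-p}d)\le d/4$.

Since $e_a<d/4$, at least $d/2$ members $b$ of $V_a$ have $d(\sigma b)>2d(b)$, and hence $e_b\ge d(b)$. Therefore

$$\delta_a=O(d)=O\Big(\sum_{b\in V_a}\frac{e_b}{d(b)}\Big).$$

By the symmetry of $A$, the right side sums over $a$ to $O(m)$. The opposite case follows by applying the argument to $\sigma^{-1}$.

**Step 2. The set of all positions is pinned.**

By Step 1, $\{a:x_a\ge y\}$ is pinned for some constant $y<1$. We show that whenever this holds for $y$, it holds for $y'=y^{1/\sqrt p}$.

Put $w(x)=(x-y)_+(1-x)$ and $s(a)=\sum_{b\in V_a}w(x_b)$. The function $w$ changes by at most $1/(N-1)$ across each gap of the circle and vanishes off the pinned set. Hence $\sum_b|w(x_{\sigma b})-w(x_b)|=O(1+m/N)$, and

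$$|s(\sigma a)-s(a)|\le e_a+O(1+m/N).$$

We need only consider those $a$ for which $x_a,x_{\sigma a}<y$ and at least one of the two is at least $y'$. For $x_a<y$,

$$s(a)=(N-1)\int_0^{u_a}w(x)\,dx+O(1).$$

The larger of $u_a,u_{\sigma a}$ lies in $[y^{\sqrt p},y^p]\subset(y,1)$. The function $w$ is nonnegative, and is bounded below by a positive constant near this interval. It follows that $\delta_a=O(e_a+1+m/N)$, which proves the claim.

After a bounded number of repetitions, $y^p\le\xi/2$. Step 1 then covers the remaining positions.

Consequently there is a constant $H$ such that the *long* moves of $\sigma$, those with $\delta_a>H$, have total length $O(m)$.

**Step 3. Short moves.**

If $m\ge c_0N$ for a constant $c_0>0$, then $\sum_a\delta_a\le HN+O(m)=O(m)$, and we are done. Suppose that $m<c_0N$.

The gaps longer than $H$, which occur near $x=0$, have total length $\Omega(N)$. Only long moves cross them. For $c_0$ small, one of them is not crossed at all, so the flow of $\sigma$ is zero everywhere.

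Set aside each position $a$ for which one of the following holds.

- $e_a>0$. There are at most $m$ of these.
- $d(a)\le4H$. There are $O(1)$ of these, by (S9).
- A long move crosses one of the two gaps that bound $V_a$ on the circle. There are $O(m)$ of these, because by (F1) a gap of length $\lambda$ bounds $O(\lambda)$ rows.

For any other $a$, the set $\sigma(V_a)=V_{\sigma a}$ is a translate of the interval $V_a$, say by $j$ places. Both $V_a$ and its complement contain more than $4H$ positions.

The members of $V_a\triangle\sigma(V_a)$ are exactly the targets of moves that enter or leave $V_a$. These moves are short, so each target lies within $H$ places of the gap crossed. It follows that $|j|\le H$ and that the net flow across the upper gap is $j$. Thus $j=0$, and $\sigma a$ is a twin of $a$.

The $O(m)$ positions set aside contribute at most $H$ each, apart from the long moves. This proves (S8).

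### C. Square and triangle filters

Let $n=N/Q$ be the block size.

In the triangle filter, the degrees in each block are $1,\dots,n$. We have $A_{ab}=1$ when $a,b$ share a block and $d(a)+d(b)\ge n+1$. Take a star with one arc of length $n+1$ for each block, and put $a$ at distance $d(a)$ from the hub. The filter is bounded by $g(t)=n+1-t$.

In the square filter, $A_{ab}=1$ when $a,b$ share a block. Put block $q$ at the points $2(q-1)n+1,\dots,(2q-1)n$ of the segment $[-2n,2N+n]$. Then $A_{ab}=1$ exactly when $\rho(a,b)\le n$. The filter is bounded by the curve that equals $t+n$ on $[-n,2N-n]$, fixes the two ends, and is linear on the remaining two pieces.

In both cases (F1) holds, and (F2) holds with $A'=A$.

For (F3) we may assume $m<n^2/12$, since $\sum_a\delta_a=O(N^2)$. In each block $q$, averaging gives a position $v_q$ with $d(v_q)\ge n/2$ and $e_{v_q}\le2m/n<n/6$.

The images $\sigma v_q$ have degree greater than $n/3$, and any two have fewer than $n/3$ common neighbors. Rows within a block are nested, so these images lie in different blocks. Let $\alpha$ be the automorphism that carries each block $q$, in order, to the block of $\sigma v_q$.

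Call $a$ *misplaced* if $\sigma a$ and $\alpha a$ lie in different blocks. A misplaced $a$ in block $q$ has at least $d(a)/2$ common neighbors with $v_q$, whereas $\sigma a$ and $\sigma v_q$ have none. If $X_q$ is the set of mismatched entries in row $v_q$, then

$$d(a)/2\le e_a+|V_a\cap X_q|.$$

Since $\sum_a|V_a\cap X_q|\le n|X_q|\le2m$, the misplaced positions have total degree at most $(2+4Q)m$.

For the triangle filter, $\rho(\sigma a,\alpha a)$ is at most $e_a+2d(a)$ if $a$ is misplaced, and at most $e_a$ otherwise. This gives (F3).

For the square filter there are $O(m/n)$ misplaced positions. Modify $\alpha$ within blocks so that it agrees with $\sigma$ at all other positions. Each misplaced position then contributes $O(N)$, which gives (F3) and completes the proof of Theorem 1. ∎
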